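\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\inp}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Exceptional sets for the wandering subspace property]{Exceptional sets for the wandering subspace property of norm-increasing $m$-isometries}
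\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shimorin asked whether every norm-increasing $m$-concave operator admits Wold-type decomposition. This is true for $m\leqslant 2$ and is now known to be false for $m\geqslant 3$. To such an operator $T$ we attach a closed subset $\Sigma(T)$ of the unit circle, away from which $T$ behaves like a concave operator. For every $m\geqslant 3$ and every closed set $E$, we prove that the answer to Shimorin's question is affirmative for all $T$ with $\Sigma(T)\subseteq E$ if and only if $E$ has zero Hausdorff measure for the gauge $t\log(1/t)$. The multiplicity is arbitrary, and the conclusion passes to all invariant subspaces. We also show that every norm-increasing $m$-concave operator extends to one which admits Wold-type decomposition. The unitary summand of the extension can be omitted for all analytic $T$ with $\Sigma(T)\subseteq E$ if and only if $E$ has zero length. In particular, some analytic norm-increasing $3$-isometry is not even similar to a restriction of a norm-increasing operator with the wandering subspace property.
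\end{abstract}

\maketitle

\section{Introduction}

An invariant subspace $\mathcal M$ of the shift is generated by $\mathcal M\ominus z\mathcal M$ in the Hardy space \cite{B}, in the Dirichlet space \cite{R} and in the Bergman space \cite{ARS}. Richter's proof for the Dirichlet space uses only an operator inequality of order two, and it works in every multiplicity. Shimorin \cite{S} found a similar approach to the Bergman space and asked what happens for inequalities of higher order. The purpose of this paper is to determine on how large a part of the unit circle an operator may be of higher order before Richter's theorem breaks down.

Hilbert spaces are complex, operators are bounded, and $\N=\{0,1,2,\ldots\}$. We write $\D$ and $\T$ for the unit disc and circle, $|E|$ for the length of $E\subseteq\T$, and $ds$ for normalized arc length. A {\it part} of an operator is, up to unitary equivalence, its restriction to a closed invariant subspace. For $T\in\mathcal B(\cH)$, put
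\[
\Delta_m=\Delta_m(T):=\sum_{k=0}^m(-1)^{m-k}\binom mk T^{*k}T^k,\qquad m\in\N .
\]
The operator $T$ is {\it norm-increasing} if $\Delta_1\geqslant0$, an {\it $m$-isometry} if $\Delta_m=0$, and {\it $m$-concave} if $\Delta_m\leqslant0$; {\it concave} means $2$-concave. An $m$-isometry is also an $(m+1)$-isometry. For an $m$-concave operator, $T^{*n}T^n\leqslant\sum_{j<m}\binom nj\Delta_j$, with equality for $m$-isometries. Hence $T$ has {\it polynomial growth}, that is, $\|T^n\|=O(n^k)$ for some $k$.

We call $T$ {\it analytic} if its hyper-range $\bigcap_nT^n\cH$ is zero. It has the {\it wandering subspace property} if
\[
[\ker T^*]_T:=\bigvee\{T^ne:n\in\N,\ e\in\ker T^*\}
\]
equals $\cH$. It admits {\it Wold-type decomposition} if it is the orthogonal sum of a unitary and an analytic operator with the wandering subspace property. By \cite[Proposition 3.4]{S}, the hyper-range of a norm-increasing $m$-concave operator reduces it to a unitary. So the following is a question about analytic operators.

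\begin{question}[{\cite[p.~185]{S}}]\label{Q}
Does every norm-increasing $m$-concave operator, or at least every norm-increasing $m$-isometry, admit Wold-type decomposition?
\end{question}

Sufficient conditions were given in \cite{S,O,GGR}. Anand, Chavan and Trivedi \cite{ACT} showed that an analytic $3$-isometry which is not norm-increasing may lack the wandering subspace property. They also proved that in any analytic counterexample to Question \ref{Q}, the space $[\ker T^*]_T$ has infinite codimension. Kujur \cite{Ku} found $4$-isometric counterexamples among weighted shifts on directed trees. He also proved that this class contains none for $m=3$, which rules out the example announced in \cite{CT}. The case $m=3$ was then decided by Suciu.

\begin{theorem}[{\cite[Theorem 2.2 and Proposition 3.1]{Su2}}]\label{Suciu}
Every part of a norm-increasing $3$-concave operator $T$ with $\dim\ker T^*<\infty$ admits Wold-type decomposition. There is an analytic norm-increasing $3$-isometry with $\dim\ker T^*=\infty$ which does not have the wandering subspace property.
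\end{theorem}

We impose no condition on the multiplicity, and localize on the circle instead. For a norm-increasing $T$, write
\[
d_p(x):=\|T^px\|^2-\|x\|^2,\qquad d:=d_1 .
\]

\begin{definition}
Let $T\in\mathcal B(\cH)$ be norm-increasing and of polynomial growth. An open arc $J\subseteq\T$ is {\it regular} for $T$ if there are $C>0$ and an integer $p\geqslant1$ such that
\begin{equation}\label{reg}
\int_J\|(I-r\bar\zeta T)^{-1}x\|^2\,ds(\zeta)\leqslant C\Big(\frac{\|x\|^2}{1-r}+\frac{d_p(x)}{(1-r)^2}\Big),\qquad x\in\cH,\ 0<r<1 .
\end{equation}
The {\it singular set} $\Sigma(T)$ is the complement in $\T$ of the union of the regular arcs.
\end{definition}

The singular set can only shrink on passing to a part. A concave operator satisfies $\|T^nx\|^2\leqslant\|x\|^2+n\,d(x)$, so its singular set is empty by Parseval's identity. For a $3$-isometry, $\Sigma(T)$ is simply the support of the positive operator measure with moments $\Delta_2T^n$ (Lemma \ref{sing}). In Suciu's example it is the whole circle.

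Let $\Lambda$ denote Hausdorff measure on $\T$ for the gauge $h(t)=t\log(1/t)$, $0<t\leqslant1/e$. Our main result is the following.

\begin{theorem}\label{A}
For $m\geqslant3$ and a closed set $E\subseteq\T$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Lambda(E)=0$.
\item[(ii)] Every part of every norm-increasing $m$-concave operator $T$ with $\Sigma(T)\subseteq E$ admits Wold-type decomposition.
\item[(iii)] Every analytic norm-increasing $m$-isometry $T$ with $\Sigma(T)\subseteq E$ has the wandering subspace property.
\end{enumerate}
\end{theorem}

The case $E=\emptyset$ contains Richter's theorem. Condition (i) holds for all sets of Hausdorff dimension less than $1$ and for all Beurling--Carleson sets of zero length, but it fails for some sets of zero length. The threshold does not depend on $m$.

When Wold-type decomposition fails, one may try to recover it on a larger space. This was known to be possible for the sub-Brownian $3$-isometries, by \cite{CS} and \cite{Su1} (see \cite[Remark 3.2]{Su2}). It is in fact always possible.

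\begin{theorem}\label{B}
Let $m\geqslant2$. Every norm-increasing $m$-concave operator (resp.\ $m$-isometry) is a part of a norm-increasing $m$-concave operator (resp.\ $m$-isometry) which admits Wold-type decomposition.
\end{theorem}

One would expect that an analytic operator needs no unitary summand in this extension. That is false in general, and it leads to a second threshold.

\begin{theorem}\label{C}
For $m\geqslant3$ and a closed set $E\subseteq\T$, the following are equivalent:
\begin{enumerate}
\item[(i)] $|E|=0$.
\item[(ii)] Every analytic norm-increasing $m$-concave operator (resp.\ $m$-isometry) $T$ with $\Sigma(T)\subseteq E$ is a part of an analytic norm-increasing $m$-concave operator (resp.\ $m$-isometry) with the wandering subspace property.
\item[(iii)] Every analytic norm-increasing $m$-isometry $T$ with $\Sigma(T)\subseteq E$ is similar to a part of a norm-increasing operator with the wandering subspace property.
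\end{enumerate}
\end{theorem}

The paper is arranged as follows. In Section 2 we study the operator induced by $T$ on $\cH/[\ker T^*]_T$ and obtain the affirmative half of Theorem \ref{A} (see Theorem \ref{main}). In Section 3 we attach a $3$-isometry to each closed set (see Example \ref{ex}), finish the proof of Theorem \ref{A}, and describe all possible spectra of the induced operator. Theorems \ref{B} and \ref{C} are proved in Section 4. The rest of this section contains preliminaries.

\subsection{The left inverse and the singular set}

Let $T$ be norm-increasing. Put $L=L_T:=(T^*T)^{-1}T^*$ and $P:=I-TL$. Then $L$ is a contraction, $LT=I$, and $P$ is the orthogonal projection onto $\ker T^*=\ker L$. We have
\begin{equation}\label{tel}
I-T^iL^i=\sum_{l<i}T^lPL^l .
\end{equation}
Iterating $\|x\|^2=\|Px\|^2+d(Lx)+\|Lx\|^2$, as in \cite{R}, gives
\begin{equation}\label{norm}
\|x\|^2=\sum_{n\geqslant0}\|PL^nx\|^2+\sum_{n\geqslant1}d(L^nx)+\rho(x),\qquad \rho(x):=\lim_{n}\|L^nx\|^2 .
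\end{equation}
Note that $d^{1/2}$ is a continuous seminorm and $d_p(x)=\sum_{i<p}d(T^ix)$. Applying \eqref{tel} to $L^{n-i}x$ and using \eqref{norm}, we get
\begin{equation}\label{sum}
\sum_{n\geqslant0}d_p(L^nx)<\infty,\qquad x\in\cH,\ p\geqslant1 .
\end{equation}
We shall also use the identity
\begin{equation}\label{Dj}
\Delta_j=\sum_{i=0}^{j-1}(-1)^{j-1-i}\binom{j-1}{i}T^{*i}\Delta_1T^i,\qquad j\geqslant1 .
\end{equation}

If $T$ is a $3$-isometry, then $\Delta_2\geqslant0$ and $T^*\Delta_2T=\Delta_2$. Hence there are an operator $W$ and a unitary $U$ such that
\begin{equation}\label{WU}
W^*W=\Delta_2,\qquad WT=UW .
\end{equation}
Let $\mu_T(\cdot):=W^*E_U(\cdot)W$, where $E_U$ is the spectral measure of $U$. Since $\int\zeta^n\,d\mu_T=\Delta_2T^n$ for $n\in\N$, this measure depends only on $T$.

\begin{lemma}\label{sing}
Let $T$ be a norm-increasing $m$-isometry, $m\geqslant3$.
\begin{enumerate}
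\item[(i)] A point lies outside $\Sigma(T)$ if and only if it belongs to an open arc $J$ for which the integral in \eqref{reg} is $O((1-r)^{-2})$ for each fixed $x$.
\item[(ii)] If $m=3$, then $\Sigma(T)=\supp\mu_T$. In particular, $\Sigma(T)\subseteq\sigma(U)$ whenever \eqref{WU} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x\in\cH$ and a non-negative $\psi\in C^\infty(\T)$. We expand the resolvent and use $\inp{T^{n+k}x}{T^nx}=\sum_{j<m}\binom nj\inp{\Delta_jT^kx}{x}$. This gives
\begin{equation}\label{exp}
\int_\T\psi(\zeta)\|(I-r\bar\zeta T)^{-1}x\|^2\,ds=\sum_{j=0}^{m-1}\frac{r^{2j}\gamma_j(r)}{(1-r^2)^{j+1}},
\end{equation}
where
\[
\gamma_j(r)=\hat\psi(0)\inp{\Delta_jx}{x}+2\re\sum_{k\geqslant1}\hat\psi(k)r^k\inp{\Delta_jT^kx}{x}.
\]
The term $j=0$ in \eqref{exp} is at most $C\|x\|^2/(1-r)$ in modulus.

The sequence $d(T^nx)$ is a polynomial in $n$ of degree at most $m-2$. By Lagrange interpolation it is at most $C(n+1)^{m-2}d_{m-1}(x)$. Then \eqref{Dj} and the Cauchy--Schwarz inequality give $|\inp{\Delta_jT^kx}{x}|\leqslant C(k+1)^md_{m-1}(x)$ for $1\leqslant j<m$. So the terms with $j\geqslant1$ in \eqref{exp} add up to $(1-r)^{-m}\gamma(r)$, where $\gamma\in C^\infty[0,1]$ and $|\gamma^{(m-2)}|\leqslant Cd_{m-1}(x)$, with $C$ independent of $x$.

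Thus \eqref{exp} is $O((1-r)^{-2})$ if and only if $\gamma^{(i)}(1)=0$ for $0\leqslant i<m-2$. In that case Taylor's formula gives $|\gamma(r)|\leqslant C(1-r)^{m-2}d_{m-1}(x)$. If this happens for all $x$, then every open arc on which $\psi\geqslant1$ is regular. This proves the non-trivial half of (i). If $m=3$, then $8\gamma(1)=\gamma_2(1)=\int\psi\,d\inp{\mu_Tx}{x}$, and (ii) follows.
\end{proof}

\section{The spectrum of the residual operator}

Let $T\in\mathcal B(\cH)$ be norm-increasing and let $q:\cH\to\cH/[\ker T^*]_T$ be the quotient map. The space $[\ker T^*]_T$ is invariant under both $T$ and $L$. We define the {\it residual operator} $R$ of $T$ by $Rq=qT$. Since $LT=I$ and $TL=I-P$, it is invertible and $R^{-1}q=qL$. In particular, $R^{-1}$ is a contraction and $\|R^n\|\leqslant\|T^n\|$. This section is devoted to the following result.

\begin{theorem}\label{main}
Let $T$ be an analytic norm-increasing operator of polynomial growth which does not have the wandering subspace property. Then its residual operator $R$ satisfies $\emptyset\neq\sigma(R)\subseteq\Sigma(T)$, and $\Lambda(\sigma(R)\cap J)>0$ for every open arc $J$ which meets $\sigma(R)$.
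\end{theorem}

\begin{remark}
For $m$-concave operators, the dichotomy of \cite[Theorem 4.3]{ACT} says that $R$ acts on an infinite-dimensional space. By Theorem \ref{main}, every non-empty relatively open subset of $\sigma(R)$ even has Hausdorff dimension one.
\end{remark}

The proof rests on two lemmas. If $R$ is any invertible operator such that $R$ and $R^{-1}$ have polynomial growth, then $\sigma(R)\subseteq\T$ and $\phi\mapsto\phi(R):=\sum_{i\in\Z}\hat\phi(i)R^i$ is a homomorphism on $C^\infty(\T)$. Applying it to $(1-\phi)/(\zeta-\lambda)$, we see that
\begin{equation}\label{calc}
\phi(R)=0\ \text{ and }\ \phi=1\text{ near }\lambda\in\T\quad\Longrightarrow\quad\lambda\notin\sigma(R).
\end{equation}
The second part of the next lemma is a local form of the weak compactness argument of \cite[Theorem 1]{R} and \cite{O}.

\begin{lemma}\label{local}
Let $T$ be analytic, norm-increasing and of polynomial growth, with residual operator $R$.
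\begin{enumerate}
\item[(i)] If $\|R^{-n}y\|=\|y\|$ for all $n\in\N$, then $y=0$.
\item[(ii)] $\sigma(R)\subseteq\Sigma(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $y=qx$ with $\|x\|=\|y\|$. Then $\|L^nx\|\geqslant\|R^{-n}y\|=\|x\|$, so $PL^nx=0$ for all $n$ by \eqref{norm}. By \eqref{tel}, $x$ lies in the hyper-range, and (i) follows.

To see (ii), let $J$ be a regular arc and let $\phi\in C^\infty(\T)$ be supported in $J$. By \eqref{calc} it suffices to show that $\phi(R)qx=0$ for each $x\in\cH$. By \eqref{sum}, there are infinitely many $N\geqslant2$ with $Nd_p(L^Nx)\leqslant1$. For such an $N$, put $r=1-1/N$ and
\[
z_n:=\int_\T\zeta^n\phi(\zeta)(I-r\bar\zeta T)^{-1}L^Nx\,ds=\sum_{i\geqslant-n}\hat\phi(i)r^{n+i}T^{n+i}L^Nx .
\]
Bessel's inequality and \eqref{reg} give $\sum_n\|z_n\|^2\leqslant CN$, with $C$ independent of $N$. Choose $n\in[N,2N)$ with $\|z_n\|^2\leqslant C$, and set
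\[
w_N:=r^{-n}L^{n-N}z_n=\sum_{i\geqslant-n}\hat\phi(i)r^iL^{n-N}T^{n+i}L^Nx .
\]
We have $r^i\leqslant r^{-2N}\leqslant16$ for $i\geqslant-n$. Hence the vectors $w_N$ are bounded and, by dominated convergence,
\[
qw_N=\sum_{i\geqslant-n}\hat\phi(i)r^iR^iqx\longrightarrow\phi(R)qx\qquad(N\to\infty).
\]
For $i\geqslant-N/2$ we have $L^{n-N}T^{n+i}=T^{N+i}$. So these terms of $w_N$ lie in the closed subspace $T^{\lfloor N/2\rfloor}\cH$. The remaining terms have total norm at most
\[
16\,\|T^{2N}\|\,\|x\|\sum_{i<-N/2}|\hat\phi(i)|,
\]
which tends to $0$. Therefore every weak cluster point of $(w_N)$ lies in the hyper-range of $T$. It follows that $w_N\to0$ weakly, and so $\phi(R)qx=0$.
\end{proof}

The second lemma belongs to the theory of negative powers of contractions; see \cite{Ke} for Beurling--Carleson sets, and \cite{Ra}. Its proof is a Phragm\'en--Lindel\"of argument of the kind found in \cite{D}, applied to the inverse of the characteristic function.

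\begin{lemma}\label{thin}
Let $B$ be an invertible contraction such that $B^{-1}$ has polynomial growth. If $\Lambda(\sigma(B))=0$, then $B$ is unitary.
\end{lemma}

\begin{proof}
Let $D_B=(I-B^*B)^{1/2}$ and $D_{B^*}=(I-BB^*)^{1/2}$. Fix a unit vector $v$. For $\lambda\notin\sigma(B)$, put
\[
y(\lambda)=(\lambda-B)^{-1}D_{B^*}v,\qquad g(\lambda)=D_By(\lambda)-B^*v .
\]
The unitary $\left(\begin{smallmatrix}B&D_{B^*}\\ D_B&-B^*\end{smallmatrix}\right)$ maps $(y(\lambda),v)$ to $(\lambda y(\lambda),g(\lambda))$. Hence
\[
\|g(\lambda)\|^2=1+(1-|\lambda|^2)\|y(\lambda)\|^2 .
\]
So $u:=\log\|g\|$ is non-negative, continuous and subharmonic on $\D$, and tends to $0$ at each point of $\T\setminus\sigma(B)$. Since $\|(\lambda-B)^{-1}\|\leqslant\sum_n|\lambda|^n\|B^{-n-1}\|$, there is $C$ such that $u(\lambda)\leqslant C\log\frac1{1-|\lambda|}$ for $1/2\leqslant|\lambda|<1$.

Let $0<\epsilon<1/e$. Cover $\sigma(B)$ by finitely many open arcs $J_k$ with $\sum h(|J_k|)<\epsilon$. As $h$ is increasing and subadditive, we may take them disjoint. Let $G$ be their union, and let $\delta(\zeta)$ be the arc distance from $\zeta$ to $\T\setminus G$. Put $\psi=\log(2/\delta)$ on $G$ and $\psi=0$ elsewhere, and let $\mathcal P\psi$ be its Poisson integral. Then
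\[
2\pi\,\mathcal P\psi(0)=\sum_k|J_k|\Big(1+\log\frac4{|J_k|}\Big)\leqslant4\epsilon .
\]
Let $\zeta\in G$ and $\lambda=(1-\delta(\zeta))\zeta$. On the open arc with centre $\zeta$ and length $2\delta(\zeta)$ we have $\psi\geqslant\log(1/\delta(\zeta))$. This arc has harmonic measure at least $1/(4\pi)$ at $\lambda$. Hence $u(\lambda)\leqslant4\pi C\,\mathcal P\psi(\lambda)$.

The boundary of the domain $\{r\zeta:\zeta\in\T,\ 0\leqslant r<1-\delta(\zeta)\}$ consists of these points $\lambda$ and of points of $\T\setminus\sigma(B)$. The maximum principle gives $u(0)\leqslant4\pi C\,\mathcal P\psi(0)\leqslant8C\epsilon$. Thus $u(0)=0$, so $y(0)=0$ and $D_{B^*}v=0$. Hence $B$ is an invertible co-isometry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The operator $R$ acts on a non-zero space, so $\sigma(R)\neq\emptyset$. The inclusion $\sigma(R)\subseteq\Sigma(T)$ is Lemma \ref{local}(ii). Let $\lambda\in\sigma(R)\cap J$, and choose $\phi\in C^\infty(\T)$ supported in $J$ and equal to $1$ near $\lambda$. By \eqref{calc}, the closure of the range of $\phi(R)$ is non-zero. It is invariant under $R$ and $R^{-1}$; let $R_0$ be the restriction of $R$ to it.

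We have $\psi(R_0)=0$ whenever $\psi\phi=0$, so $\sigma(R_0)\subseteq\supp\phi$ by \eqref{calc}. Being contained in $\T$, the set $\sigma(R_0)$ consists of approximate eigenvalues. Hence $\sigma(R_0)\subseteq\sigma(R)\cap J$. If this set were $\Lambda$-null, then $R_0^{-1}$ would be unitary by Lemma \ref{thin}. That contradicts Lemma \ref{local}(i).
\end{proof}

\section{Analytic $3$-isometries with singular set in a given set}

We first describe a class of shifts which serves both for the counterexamples and for the extension theorem. The use of input and state sequences, and of a limit functional to detect the failure of the wandering subspace property, follows \cite[Proposition 3.1]{Su2}.

Let $A\in\mathcal B(\cK)$ and $\Gamma\in\mathcal B(\cE,\cK)$. Let $D$ be an operator from $\cK$ to some Hilbert space such that, for some $p\geqslant1$,
\begin{equation}\label{obs}
\|k\|^2\leqslant\sum_{i<p}\|DA^ik\|^2,\qquad k\in\cK .
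\end{equation}
Let $\mathscr H(A,\Gamma,D)$ be the space of all $x=(f,k)\in\ell^2(\N,\cE)\oplus\ell^2(\N,\cK)$ with
\begin{equation}\label{rec}
k_n=\Gamma f_n+Ak_{n+1},\qquad n\in\N .
\end{equation}
We define its norm and its {\it shift} $S$ by
\[
\|x\|^2=\sum_{n\geqslant0}\|f_n\|^2+\sum_{n\geqslant1}\|Dk_n\|^2,\qquad Sx=\big((0,f_0,f_1,\ldots),(Ak_0,k_0,k_1,\ldots)\big).
\]

\begin{lemma}\label{model}
The space $\mathscr H(A,\Gamma,D)$ is a Hilbert space, and its norm is equivalent to the $\ell^2$ norm of $(f,k)$. Moreover:
\begin{enumerate}
\item[(i)] $\|S^{i+1}x\|^2-\|S^ix\|^2=\|DA^ik_0\|^2$ for $i\in\N$. In particular, $S$ is norm-increasing.
\item[(ii)] $[\ker S^*]_S$ is the closure of the set of finitely supported elements.
\item[(iii)] If $S$ is $m$-concave for some $m$, then $S$ is analytic.
\item[(iv)] If $\Gamma$ is surjective, then $S$ has the wandering subspace property.
\end{enumerate}
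\end{lemma}

\begin{proof}
For $i<p\leqslant n$, \eqref{rec} gives $A^ik_n=k_{n-i}-\sum_{l<i}A^l\Gamma f_{n-i+l}$. Together with \eqref{obs}, this yields $\sum_{n\geqslant p}\|k_n\|^2\leqslant C\|x\|^2$. The first $p$ terms are then controlled by \eqref{rec}. This proves the equivalence of norms, and hence completeness. Part (i) is immediate.

For $e\in\cE$, let $\tilde e=((e,0,\ldots),(\Gamma e,0,\ldots))$. These vectors are orthogonal to the range of $S$. Also $x=\tilde f_0+Sx'$, where $x'$ is obtained by deleting the first entries of $f$ and $k$. Thus $\ker S^*=\{\tilde e:e\in\cE\}$ and $L_Sx=x'$. Now (ii) follows from \eqref{tel}. Further, $L_S^n\to0$ strongly. If $S$ is $m$-concave, its hyper-range reduces it to a unitary and must therefore vanish. This is (iii).

Finally, let $\Gamma'$ be a bounded right inverse of $\Gamma$. Given $x$ and $N$, replace $f_N$ by $\Gamma'k_N$, and replace $f_n$ and $k_n$ by $0$ for $n>N$. The resulting elements satisfy \eqref{rec} and converge to $x$. This proves (iv).
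\end{proof}

\begin{remark}
These shifts provide operators of arbitrarily high order and multiplicity with a thin singular set. Let $A=U\otimes J_l$, where $U$ is unitary and $J_l$ is the $l\times l$ Jordan block with eigenvalue $1$. By Lemma \ref{model}(i), the shift on $\mathscr H(A,I,I)$ is a $2l$-isometry but not a $(2l-1)$-isometry. The $n$th state of $(I-wS)^{-1}x$ is
\[
w^n(I-wA)^{-1}k_0+\sum_{i=1}^nw^{n-i}k_i .
\]
By Parseval's identity, every arc whose closure misses $\sigma(U)$ is regular. Hence $\Sigma(S)\subseteq\sigma(U)$.
\end{remark}

For a distribution $u$ on $\T$, put $c_u(n):=u(\zeta^n)$. A function $g$ acts by integration against $g\,ds$. We call $u$ {\it admissible} if
\[
\|u\|_*^2:=\sup_{b\in\Z}\ (1+|b|)^{-1/8}\sum_{n\leqslant b}|c_u(n)|^2<\infty .
\]
Clearly $\|g\|_*\leqslant\|g\|_{L^2}$. The next lemma uses the slowly decreasing inner functions of Shapiro \cite{Sh}.

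\begin{lemma}\label{frost}
A closed set $E\subseteq\T$ with $\Lambda(E)>0$ supports a non-zero admissible distribution.
\end{lemma}

\begin{proof}
By Frostman's lemma \cite[Section II, Theorem 1]{Ca}, $E$ carries a non-zero positive measure $\nu$ with $\nu(J)\leqslant h(|J|)$ for all short arcs $J$. Summing over arcs of length $2^k(1-|z|)$ centred at $z/|z|$, we obtain $\mathcal P\nu(z)\leqslant C\log\frac e{1-|z|}$ on $\D$. The function
\[
\theta(z)=\exp\Big(-\frac1{16C}\int\frac{\zeta+z}{\zeta-z}\,d\nu(\zeta)\Big)
\]
is holomorphic off $E$, including at infinity. For $z\in\D$ it satisfies
\[
|\theta(z)|<1,\qquad|\theta(1/\bar z)|=|\theta(z)|^{-1}\leqslant2(1-|z|)^{-1/16}.
\]
Write $\theta=\sum_{n\geqslant0}\alpha_nz^n$ for $|z|<1$ and $\theta=\sum_{n\geqslant0}\beta_nz^{-n}$ for $|z|>1$. By Parseval's identity, $\sum|\alpha_n|^2\leqslant1$ and $\sum_{n\leqslant b}|\beta_n|^2=O(b^{1/8})$.

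As $r\to1^-$, the functions $\theta(r\zeta)-\theta(\zeta/r)$ therefore converge to a distribution $u$, with $c_u(-n)=\alpha_n$ and $c_u(n)=-\beta_n$ for $n\geqslant1$. So $u$ is admissible. It is supported in $E$, because these functions tend to $0$ locally uniformly on $\T\setminus E$. Finally, $c_u(0)=\theta(0)-\theta(\infty)\neq0$.
\end{proof}

\begin{example}\label{ex}
Let $E\subseteq\T$ be closed and non-empty. Put $n_j=4^j$ and $l_j=2^j$. Unless stated otherwise, $j$ runs over the positive integers, and constants do not depend on $j$.

{\it The state space.} Let $E_j=\{\zeta\in\T:\dist(\zeta,E)\leqslant1/n_j\}$. Let $\pi:\T\to E$ be a Borel map sending each point to a nearest point of $E$, and let $U_j$ be multiplication by $\pi$ on $L^2(E_j)$. On $\cK_j=\ell^2(\N,L^2(E_j))$, define
\[
A_j(w_0,w_1,\ldots)=(U_jw_0,w_0,w_1,\ldots).
\]
This is a Brownian unitary in the sense of \cite{AS}. It is also the shift on the one-circuit graph of \cite[Example 3.1]{ACT}, with a unitary weight on the loop. Writing $\iota y=(y,0,0,\ldots)$, we have
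\begin{equation}\label{Aj}
\|A_j^i\iota y\|^2=(i+1)\|y\|^2,\qquad A_j^*(w_0,w_1,\ldots)=(U_j^*w_0+w_1,w_2,\ldots).
\end{equation}
Let $\cK=\bigoplus_j\cK_j$ and $A=\bigoplus_jA_j$, and let $U=\bigoplus_jU_j$. Then $\|A\|\leqslant\sqrt2$, and $U$ is a unitary with $\sigma(U)\subseteq E$.

{\it Cut-off functions.} For $j\geqslant0$, let $M_j$ be the averaging operator on functions on $\Z$ given by $(M_j\psi)(b)=l_j^{-1}\sum_{i=0}^{l_j-1}\psi(b+i)$. Let $\psi_j$ equal $0$ for $b\leqslant2n_j$, equal $1$ for $b\geqslant3n_j$, and be linear in between. Put
\[
\chi_j=M_{j-1}\psi_j-M_{j+1}\psi_{j+1}.
\]
Then $|\chi_j|\leqslant1$ and $|\chi_j(b+1)-\chi_j(b)|\leqslant2/n_j$. Moreover,
\begin{equation}\label{chi}
\chi_j(b)=0\ \text{ unless }\ n_j+l_j<b<12n_j,\qquad\sum_j(M_j\chi_j)(b)=1\ \text{ for }b\geqslant12,
\end{equation}
because the last sum telescopes to $(M_0M_1\psi_1)(b)$.

Fix an even non-negative $\varphi\in C_c^\infty(-\frac1{12},\frac1{12})$ of integral $1$, and let $\omega(\tau)=\int\varphi(t)e^{it\tau}dt$. This is a real Schwartz function with $\omega\geqslant1/2$ on $[-12,12]$.

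{\it The operator.} For $b\in\N$, put $t_{j,b}=\chi_j(b)/\omega(b/n_j)$, read as $0$ when $\chi_j(b)=0$. Define elements of $L^2(E_j)$ by
\[
y'_{j,b}=n_j^{7/8}t_{j,b}\,\bar\zeta^{\,b},\qquad g_{j,b}=y'_{j,b+1}-U_j^*y'_{j,b}.
\]
We have $t_{j,b}=O(1)$ and $t_{j,b+1}-t_{j,b}=O(1/n_j)$, while $|\pi(\zeta)-\zeta|\leqslant1/n_j$ on $E_j$. Hence $\|g_{j,b}\|\leqslant Cn_j^{-1/8}$. Also $g_{j,b}=0$ unless $n_j+l_j\leqslant b<12n_j$. So the vector $v_j=(0,g_{j,0},g_{j,1},\ldots)\in\cK_j$ satisfies $\|v_j\|^2\leqslant Cn_j^{3/4}$. By \eqref{Aj} and induction,
\begin{equation}\label{orbit}
A_j^{*b}v_j=(y'_{j,b},g_{j,b},g_{j,b+1},\ldots),\qquad b\in\N .
\end{equation}
In particular, $\|A_j^{*b}v_j\|=\|v_j\|$ for $b\leqslant n_j$. It follows that
\[
\eta_b:=\bigoplus_j\min(1,b/n_j)\,A_j^{*b}v_j
\]
belongs to $\cK$ for each $b\in\N$. The $j$th component of $\eta_{b+1}-A^*\eta_b$ is $n_j^{-1}A_j^{*(b+1)}v_j$ if $b<n_j$, and $0$ otherwise. Therefore
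\begin{equation}\label{eta}
\sum_{b\geqslant0}\|\eta_{b+1}-A^*\eta_b\|^2=\sum_j\frac{\|v_j\|^2}{n_j}\leqslant C\sum_jn_j^{-1/4}<\infty .
\end{equation}
Let $\cE=\{\eta_b:b\geqslant12\}^\perp\subseteq\cK$, and let $\Gamma$ be the inclusion of $\cE$ in $\cK$. Let $T_E$ be the shift on $\cH_E:=\mathscr H(A,\Gamma,I)$.
{\it The following statements hold:
\begin{enumerate}
\item[(i)] $T_E$ is an analytic norm-increasing $3$-isometry with $\|T_E\|\leqslant2$ and $\Sigma(T_E)\subseteq E$.
\item[(ii)] For each $b\in\Z$, the limit $F_b(x):=\lim_n\inp{k_n}{\eta_{n+b}}$ defines a bounded functional on $\cH_E$. It vanishes on $[\ker T_E^*]_{T_E}$, and $F_bT_E=F_{b+1}$.
\item[(iii)] There is a linear map $u\mapsto x(u)$, from the admissible distributions supported in $E$ to $\cH_E$, such that $\|x(u)\|\leqslant C\|u\|_*$ and $F_b(x(u))=c_u(b)$ for all $b\in\Z$.
\item[(iv)] The map $g\mapsto x(g)-T_Ex(\bar\zeta g)$ is a trace class operator from $L^2(E)$ to $\cH_E$.
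\end{enumerate}}

We check them in turn. By Lemma \ref{model}(i),
\[
d(x)=\|k_0\|^2\leqslant(\|f_0\|+\sqrt2\,\|k_1\|)^2\leqslant3\|x\|^2 .
\]
Also $\inp{\Delta_2x}{x}=\|Ak_0\|^2-\|k_0\|^2=\|Wx\|^2$, where $Wx\in\bigoplus_jL^2(E_j)$ collects the zeroth entries of the components of $k_0$. Since $WT_E=UW$, the operator $T_E$ is a $3$-isometry. Lemmas \ref{sing}(ii) and \ref{model}(iii) complete the proof of (i).

Let $n\geqslant0$ and $n+b\geqslant12$. Then $k_n-Ak_{n+1}=f_n$ is orthogonal to $\eta_{n+b}$, so
\[
\inp{k_{n+1}}{\eta_{n+b+1}}-\inp{k_n}{\eta_{n+b}}=\inp{k_{n+1}}{\eta_{n+b+1}-A^*\eta_{n+b}} .
\]
By \eqref{eta}, the moduli of these increments have sum at most $C\|x\|$. Thus $F_b$ exists and is bounded. It clearly vanishes on finitely supported elements and satisfies $F_bT_E=F_{b+1}$. By Lemma \ref{model}(ii), this gives (ii).

For (iii), let $\Pi_ju$ be the average, with respect to $\varphi(t)\,dt$, of the rotations of $u$ through the angles $t/n_j$. If $u$ is supported in $E$, then $\Pi_ju$ is a smooth function supported in $E_j$, and $c_{\Pi_ju}(b)=\omega(b/n_j)c_u(b)$. For admissible $u$ supported in $E$ and $a\in\N$, put
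\[
y_{j,a}=n_j^{-7/8}\,\Pi_j(\bar\zeta^{\,a}u),\qquad k_a=\bigoplus_j\frac1{l_j}\sum_{i=0}^{l_j-1}A_j^i\iota y_{j,a+i},\qquad f_a=k_a-Ak_{a+1}.
\]
By Parseval's identity,
\[
\sum_{a\geqslant0}\|y_{j,a}\|^2=n_j^{-7/4}\sum_{b\in\Z}\omega(b/n_j)^2\sum_{a\geqslant0}|c_u(b-a)|^2\leqslant Cn_j^{-5/8}\|u\|_*^2 .
\]
Since $l_j=n_j^{1/2}$, \eqref{Aj} and Minkowski's inequality give
\begin{equation}\label{k}
\sum_{a\geqslant0}\|k_a\|^2\leqslant\sum_jl_j\sum_{a\geqslant0}\|y_{j,a}\|^2\leqslant C\|u\|_*^2\sum_jn_j^{-1/8}.
\end{equation}

Because $y_{j,a}$ is supported in $E_j$, we have $\inp{y_{j,a}}{y'_{j,b}}=\chi_j(b)c_u(b-a)$. Hence, by \eqref{orbit}, for $0\leqslant i\leqslant l_j$,
\[
\inp{A_j^i\iota y_{j,a+i}}{\eta_b}=\min(1,b/n_j)\,\chi_j(b+i)\,c_u(b-a)=\chi_j(b+i)\,c_u(b-a).
\]
The last equality holds because $\chi_j(b+i)=0$ when $b<n_j$. We average first over $0\leqslant i<l_j$ and then over $1\leqslant i\leqslant l_j$. Summing over $j$ and using \eqref{chi} at $b$ and at $b+1$, we obtain
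\[
\inp{k_a}{\eta_b}=c_u(b-a)=\inp{Ak_{a+1}}{\eta_b},\qquad a\geqslant0,\ b\geqslant12 .
\]
Thus $f_a\in\cE$ for all $a$. By \eqref{k}, $x(u):=(f,k)$ belongs to $\cH_E$ and satisfies (iii).

Finally, replacing $u$ by $\bar\zeta u$ replaces $k_a$ by $k_{a+1}$. So $x(g)-T_Ex(\bar\zeta g)=\tilde f_0$, in the notation of the proof of Lemma \ref{model}, where $\|\tilde f_0\|=\|f_0\|$ and
\[
f_0=\bigoplus_j\frac1{l_j}\big(\iota y_{j,0}-A_j^{l_j}\iota y_{j,l_j}\big).
\]
The trace norm of $\Pi_j$ on $L^2(\T)$ is $\sum_b|\omega(b/n_j)|\leqslant Cn_j$. By \eqref{Aj}, the $j$th component of $g\mapsto f_0$ has trace norm at most $Cl_j^{-1/2}n_j^{1/8}=Cn_j^{-1/8}$. This is summable, which proves (iv).\qed
\end{example}

\begin{proof}[Proof of Theorem \ref{A}]
Assume (i), and consider a part of an operator as in (ii). It is the orthogonal sum of a unitary and an analytic norm-increasing $m$-concave operator whose singular set lies in $E$. The second summand has the wandering subspace property by Theorem \ref{main}. This gives (ii), and (ii) clearly implies (iii).

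If (i) fails, take $u$ as in Lemma \ref{frost}. Then $F_b(x(u))\neq0$ for some $b$, so $x(u)\notin[\ker T_E^*]_{T_E}$. As $T_E$ is an $m$-isometry for every $m\geqslant3$, (iii) fails.
\end{proof}

Theorem \ref{main} gives the only restriction on the spectrum of a residual operator.

\begin{corollary}
Let $m\geqslant3$. A non-empty closed set $E\subseteq\T$ is the spectrum of the residual operator of some analytic norm-increasing $m$-isometry if and only if $\Lambda(E\cap J)>0$ for every open arc $J$ which meets $E$.
\end{corollary}

\begin{proof}
Necessity is contained in Theorem \ref{main}. Conversely, let $J_1,J_2,\ldots$ be those members of a countable base of open arcs which meet $E$. Let $T_i$ be the operator of Example \ref{ex} for the set $E\cap\overline{J_i}$. It lacks the wandering subspace property, so its residual operator $R_i$ satisfies $\emptyset\neq\sigma(R_i)\subseteq\overline{J_i}$.

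The sum $T=\bigoplus_iT_i$ is an analytic norm-increasing $3$-isometry, and $\Sigma(T)\subseteq E$ by Lemma \ref{sing}(ii). Its residual operator is $\bigoplus_iR_i$. The spectrum of this operator is contained in $E$ and meets every $\overline{J_i}$, so it equals $E$.
\end{proof}

\section{Extensions}

The operator $T_E$ is a part of the shift on $\mathscr H(A,I,I)$, which has the wandering subspace property. Enlarging the input space in this way works for every norm-increasing $m$-concave operator, apart from the term $\rho$ in \eqref{norm}.

\begin{lemma}\label{ext}
Let $T\in\mathcal B(\cH)$ be a norm-increasing $m$-concave operator (resp.\ $m$-isometry), $m\geqslant2$. Then $T$ is a part of $S\oplus U$, where $U$ is unitary and $S$ is an analytic norm-increasing $m$-concave operator (resp.\ $m$-isometry) with the wandering subspace property. If $L^n\to0$ strongly, then $T$ is a part of $S$.
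\end{lemma}

\begin{proof}
Let $\cK$ be the Hilbert space obtained from $\cH$ and the seminorm $d_{m-1}^{1/2}$. Let $X:\cH\to\cK$ be the canonical map, which has dense range. By \eqref{Dj}, the inequality $\Delta_m\leqslant0$ implies $d(T^{m-1}x)\leqslant2^md_{m-1}(x)$. Hence there are bounded operators $A$ and $D$ with $AX=XT$ and $DX=\Delta_1^{1/2}$. They satisfy \eqref{obs} with $p=m-1$.

Put $\cE=\ker T^*\oplus\cK$ and $\Gamma(e,k)=Xe+k$, and let $S$ be the shift on $\mathscr H(A,\Gamma,D)$. By Lemma \ref{model}(i) and \eqref{Dj}, for $y=(f,k)$,
\[
\inp{\Delta_m(S)y}{y}=\sum_{i=0}^{m-1}(-1)^{m-1-i}\binom{m-1}i\|DA^ik_0\|^2 .
\]
For $k_0=Xx$, the right side is $\inp{\Delta_m(T)x}{x}$. By density, $S$ is $m$-concave (resp.\ an $m$-isometry). By Lemma \ref{model}, it is analytic and has the wandering subspace property.

Define
\[
Yx=\big(((PL^nx,0))_{n\in\N},\ (XL^nx)_{n\in\N}\big),\qquad x\in\cH .
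\]
This element is square summable by \eqref{norm} and \eqref{sum}. It satisfies \eqref{rec} because $L^nx=PL^nx+TL^{n+1}x$. We have $YT=SY$, and $\|x\|^2=\|Yx\|^2+\rho(x)$ by \eqref{norm}.

Now $\rho^{1/2}$ is a Hilbertian seminorm with $\rho(Tx)=\rho(x)$ and $\rho(x-TLx)=0$. So $T$ induces a unitary $U$ on the associated Hilbert space, and $T$ is a part of $S\oplus U$. If $L^n\to0$ strongly, then $\rho=0$ and $Y$ is an isometry.
\end{proof}

Theorem \ref{B} follows at once. The obstruction to removing $U$ comes from scattering theory. The proof of the next lemma adapts the trace class estimate of Pearson \cite{P}.

\begin{lemma}\label{trace}
Let $|E|>0$, let $Z$ be multiplication by $\bar\zeta$ on $L^2(E)$, and let $g_n=Z^n1$. Let $B$ be a contraction on a Hilbert space $\cH'$ with $B^n\to0$ strongly. If $V:L^2(E)\to\cH'$ is bounded and $Q:=BV-VZ$ is of trace class, then $\|Vg_n\|\to0$.
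\end{lemma}

\begin{proof}
Write $Q=\sum_l\inp{\cdot}{a_l}b_l$ with $\sum_l\|a_l\|\|b_l\|<\infty$. Bessel's inequality gives $\sum_i|\inp{g_i}{a}|^2\leqslant\|a\|^2$ for $a\in L^2(E)$. Hence
\[
\epsilon_n:=\sum_l\|b_l\|\Big(\sum_{i\geqslant n}|\inp{g_i}{a_l}|^2\Big)^{1/2}\longrightarrow0 .
\]
By the Cauchy--Schwarz inequality, every bounded $G:L^2(E)\to\cH'$ satisfies
\begin{equation}\label{pe}
\sum_{i\geqslant n}|\inp{Qg_i}{Gg_i}|\leqslant\|G\|\,\epsilon_n .
\end{equation}
Put $V_k=B^kV$, so that $BV_k-V_kZ=B^kQ$. Since $B$ is a contraction,
\[
\|V_kg_{i+1}\|^2-\|V_kg_i\|^2\leqslant\|V_kZg_i\|^2-\|BV_kg_i\|^2=-\re\inp{B^kQg_i}{(V_kZ+BV_k)g_i}.
\]
Summing and using \eqref{pe}, we get $\|V_kg_N\|^2\leqslant\|V_kg_n\|^2+2\|V\|\epsilon_n$ for $N\geqslant n$. The operator $V_k-VZ^k=\sum_{i<k}B^{k-1-i}QZ^i$ is compact, and $g_N\to0$ weakly. Therefore
\[
\limsup_{N\to\infty}\|Vg_N\|^2\leqslant\|B^kVg_n\|^2+2\|V\|\epsilon_n .
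\]
Let first $k\to\infty$ and then $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Assume (i), and let $T$ be as in (ii), with residual operator $R$. By Lemma \ref{local}, $R^{-1}$ is a completely non-unitary contraction whose spectrum meets $\T$ in a set of zero length. The powers of such a contraction tend to $0$ strongly \cite[Proposition II.6.7]{SF}. The seminorm $\rho^{1/2}$ is dominated by the norm and vanishes on $[\ker T^*]_T$. Hence
\[
\rho(x)=\rho(L^nx)\leqslant\|qL^nx\|^2=\|R^{-n}qx\|^2\longrightarrow0 .
\]
So $L^n\to0$ strongly, and Lemma \ref{ext} gives (ii). Clearly (ii) implies (iii).

Suppose now that $|E|>0$. In the notation of Example \ref{ex}, let
\[
\cH=\{(x,g)\in\cH_E\oplus L^2(E):F_b(x)=c_g(b)\text{ for all }b\in\Z\}.
\]
This subspace is closed. It is invariant under $T_E\oplus Z^*$, since $F_bT_E=F_{b+1}$ and $c_{\zeta g}(b)=c_g(b+1)$. The restriction $T$ of $T_E\oplus Z^*$ to $\cH$ is a norm-increasing $3$-isometry, and $\Sigma(T)\subseteq E$ by Lemma \ref{sing}(ii). If $(x,g)$ lies in its hyper-range, then $x=0$ because $T_E$ is analytic. Then all Fourier coefficients of $g$ vanish. Hence $T$ is analytic.

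By Example \ref{ex}(iii) and (iv), $Vg:=(x(g),g)$ defines a bounded operator from $L^2(E)$ to $\cH$, and $V-TVZ$ is of trace class. Note that $\|Vg\|\geqslant\|g\|$.

Assume that $T$ is similar to a part of a norm-increasing operator $S$ with the wandering subspace property. Then $YT=SY$ for some $Y$ which is bounded below. We have $L_S^nS^ie=0$ for $e\in\ker S^*$ and $n>i$, so $L_S^n\to0$ strongly. Moreover,
\[
L_S(YV)-(YV)Z=L_SY(V-TVZ)
\]
is of trace class. Lemma \ref{trace} gives $\|YVg_n\|\to0$. This is impossible, since $YV$ is bounded below and $\|g_n\|$ is a positive constant. Thus (iii) fails.
\end{proof}

\begin{remark}
The last operator $T$ lacks the wandering subspace property for every equivalent Hilbert norm in which it is norm-increasing. The same is true of all its norm-increasing extensions. The example of Theorem \ref{Suciu} behaves differently: its left inverse satisfies $L^n\to0$ strongly, so the last assertion of Lemma \ref{ext} applies to it.
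\end{remark}

Theorems \ref{A} and \ref{C} characterize sets, not individual operators. By Theorem \ref{Suciu}, an operator with a large singular set may still admit Wold-type decomposition because its multiplicity is finite. It would be interesting to find a local notion of multiplicity which accounts for both effects at once.

\end{document}
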